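# Simple half-duplex schedules: one tight cut of each size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardone, Tuninetti and Knopp showed that, with independent inputs and independent noises, the fixed-schedule cut-set bound of a network with $N$ half-duplex relays is attained by a schedule with at most $N+1$ active states. We give a short, self-contained proof. Charge each cut $A$ a penalty $\varepsilon|A|^2$. Then two cuts of the same size cannot both be tight. There are $N+1$ possible sizes, so the theorem follows by counting constraints.

## 1. The theorem, prior work, and what is new

Let $[N]=\{1,\dots,N\}$. Relay $i\in[N]$ sends $X_i$ and receives $Y_i$. The source sends $X_{N+1}$ and the destination receives $Y_{N+1}$. Write $X=(X_1,\dots,X_{N+1})$, $X_A=(X_i)_{i\in A}$ and $Y_A=(Y_i)_{i\in A}$.

The network state $S$ lies in a finite set $\mathcal S$. For half-duplex relays, $\mathcal S=\{0,1\}^N$ records which relays listen and which transmit. We allow any finite $\mathcal S$, which also covers independently switched antennas. A *schedule* is a probability vector $\lambda$ on $\mathcal S$. It is *simple* if it has at most $N+1$ nonzero entries.

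A *cut* is a set $A\subseteq[N]$. Its value in state $s$ is

$$f_s(A)=I\big(X_{N+1},X_{[N]\setminus A};\,Y_{N+1},Y_A \,\big|\, X_A,\,S=s\big).$$

As in [1], these values are taken to be finite. Put

$$F_\lambda(A)=\sum_{s\in\mathcal S}\lambda_s f_s(A),\qquad R(\lambda)=\min_{A\subseteq[N]}F_\lambda(A),\qquad C'=\max_\lambda R(\lambda).$$

**Theorem 1** ([1, Theorem 1]). *Assume that*

- *(H1) in each state, the inputs $X_1,\dots,X_{N+1}$ are independent;*
- *(H2) in each state, the outputs $Y_1,\dots,Y_{N+1}$ are conditionally independent given $X$;*
- *(H3) the functions $f_s$ do not depend on $\lambda$.*

*Then $R(\lambda)=C'$ for some simple schedule $\lambda$.*

In [1] it is also assumed that $C'$ is within a constant of the capacity. That assumption makes the schedule approximately optimal for the capacity, and it plays no role in the proof.

### Prior work

For Gaussian diamond networks, the case $N=2$ is due to Bagheri, Motahari and Khandani [2]. Brahma, Özgür and Fragouli [3] conjectured the bound $N+1$ for all such networks, and Brahma and Fragouli [4] gave a computer-assisted proof for $N\le6$.

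The general theorem is due to Cardone, Tuninetti and Knopp [1]. Their argument starts from the submodularity of $f_s$, proved by Parvaresh and Etkin [5]. It then uses the Lovász extension, the greedy algorithm for submodular polyhedra, two minimax exchanges, and basic solutions of $N!$ linear programs.

Later papers quote the theorem and construct simple schedules for special networks [6, 7]. I know of no other published proof of the general statement.

### What is new

The contribution is the proof in Section 2. It replaces everything after submodularity by one linear program and the identity

$$(k+d)^2+(k-d)^2=2k^2+2d^2.$$

It uses no Lovász extension, greedy algorithm, minimax theorem or duality. It also avoids the standard uncrossing route to sparse solutions [8], in which one proves that the tight sets form a lattice and that a maximal chain spans their constraints. Finally, it bypasses a gap in the last step of the arXiv version of [1], described in Section 4.

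Quadratic functions of $|A|$ are the classical potentials for uncrossing dual solutions [9, 10]. Such potentials have also been used as perturbations to obtain laminar dual solutions; see, for example, [11, Appendix C]. Here the perturbation serves only to count tight primal constraints.

Sections 2 and 3 together form the complete proof.

## 2. The counting argument

A function $f:2^{[N]}\to\mathbb R$ is *submodular* if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B$.

**Proposition 2.** *For any finite family $(f_s)_{s\in\mathcal S}$ of submodular functions, $R$ attains its maximum at a simple schedule.*

*Proof.* Let $m=|\mathcal S|$ and $\varepsilon>0$. Consider the linear program

$$\text{maximize } t\quad\text{subject to}\quad \sum_s\lambda_s=1,\quad \lambda_s\ge0\ \ (s\in\mathcal S),\quad F_\lambda(A)\ge t+\varepsilon|A|^2\ \ (A\subseteq[N]).\tag{1}$$

Call an inequality, or the cut that indexes it, *tight* if it holds with equality.

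**Step 1: at any feasible point, at most one cut of each size is tight.** Suppose that $A\ne B$ are tight and $|A|=|B|=k$. Then $|A\cup B|=k+d$ and $|A\cap B|=k-d$ for some $d\ge1$. Since $\lambda\ge0$, the function $F_\lambda$ is submodular. Therefore

$$2t+2\varepsilon k^2=F_\lambda(A)+F_\lambda(B)\ \ge\ F_\lambda(A\cup B)+F_\lambda(A\cap B)\ \ge\ 2t+2\varepsilon(k^2+d^2),$$

a contradiction. So at most $N+1$ cuts are tight.

**Step 2: count.** Program (1) has $m+1$ variables and one equation. It therefore has an optimal solution $(\lambda,t)$ with at least $m$ tight inequalities (see the note below). By Step 1, at least $m-(N+1)$ of these read $\lambda_s=0$. So $\lambda$ is simple.

**Step 3: let $\varepsilon\to0$.** Any maximizer of $R$, paired with the value $C'-\varepsilon N^2$, is feasible in (1). Hence the simple schedule of Step 2 satisfies

$$R(\lambda)\ge t\ge C'-\varepsilon N^2.$$

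The simple schedules form a compact set, namely a finite union of faces of the simplex. The continuous function $R$ attains a maximum on this set. That maximum is at least $C'-\varepsilon N^2$ for every $\varepsilon>0$, so it equals $C'$. ∎

*Note on Step 2.* The fact used is the existence of an optimal basic solution. Here is a proof, for completeness. The optimal set of (1) is nonempty and compact, because (1) amounts to maximizing a continuous function of $\lambda$ on the simplex. Choose an optimal point with as many tight inequalities as possible, and suppose there are fewer than $m$. Together with $\sum_s\lambda_s=1$, they form at most $m$ equations in $m+1$ unknowns, so they hold along a line through the point. Move along this line in a direction in which $t$ does not decrease. The point stays optimal as long as it stays feasible. By compactness, a further inequality eventually becomes tight, contradicting the choice of the point.

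## 3. Cut values are submodular

The following lemma, and the idea of proving it through increments, are due to Parvaresh and Etkin [5, Theorem 1]. We give a proof that uses only the chain rule for mutual information, its nonnegativity, and its vanishing under conditional independence. It therefore applies to discrete, continuous and mixed alphabets alike.

**Lemma 3.** *Under (H1) and (H2), each $f_s$ is submodular.*

*Proof.* Fix $s$ and drop it from the notation. Put $Z_A=(X_A,Y_A,Y_{N+1})$, so that $f(A)=I(X;Z_A\mid X_A)$. For $i\in[N]\setminus A$, the chain rule gives

$$\begin{aligned}
f(A\cup\{i\})&=I(X;Z_A\mid X_A,X_i)+I(X;Y_i\mid X_i,Z_A),\\
f(A)&=I(X;Z_A\mid X_A,X_i)+I(X_i;Z_A\mid X_A).
\end{aligned}$$

All terms are finite because $f$ is finite. By (H1), the last term equals $I(X_i;Z_A)$. Hence

$$f(A\cup\{i\})-f(A)=I(X;Y_i\mid X_i,Z_A)-I(X_i;Z_A).\tag{2}$$

Now let $A\subseteq B\subseteq[N]\setminus\{i\}$. Since $Z_A$ is part of $Z_B$, we have $I(X_i;Z_B)\ge I(X_i;Z_A)$ and

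$$I(X;Y_i\mid X_i,Z_B)\le I(X,Z_B;Y_i\mid X_i,Z_A)=I(X;Y_i\mid X_i,Z_A).$$

The equality holds because, by (H2), $Y_i$ is independent of $Z_B$ given $X$. So the increment (2) does not increase when $A$ grows.

For arbitrary $A$ and $B$, add the elements of $A\setminus B$ one at a time to both $A\cap B$ and $B$. Summing the increments gives $f(A)-f(A\cap B)\ge f(A\cup B)-f(B)$. ∎

**Proof of Theorem 1.** By (H3) and Lemma 3, $(f_s)$ is a fixed finite family of submodular functions. Apply Proposition 2. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1 Two by-products

Not every optimal schedule is simple: if all $f_s$ vanish, every schedule is optimal. However, every *basic* solution is simple.

**Corollary 4.** *Under (H1)–(H3), if $(\lambda^0,t^0)$ is a vertex of*

$$P=\{(\lambda,t):\ \lambda\text{ is a schedule},\ t\le R(\lambda)\},$$

*then $\lambda^0$ is simple. Consequently, every optimal schedule is a convex combination of simple optimal schedules.*

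*Proof.* The vertex is the unique maximizer over $P$ of some linear function $ct+\sum_sc_s\lambda_s$. Since $(\lambda^0,t^0-1)\in P$, we have $c>0$, and we scale so that $c=1$. Then $\lambda^0$ is the unique maximizer of

$$R(\lambda)+\sum_sc_s\lambda_s=\min_A\sum_s\lambda_s\big(f_s(A)+c_s\big).$$

The functions $f_s+c_s$ are submodular, so $\lambda^0$ is simple by Proposition 2. For the last claim, the face $t=C'$ of $P$ is bounded, and so is the convex hull of its vertices. ∎

**Corollary 5.** *Under (H1)–(H3), restrict the schedule by $r$ further linear inequalities, such as duty-cycle or energy budgets. If these are feasible, the constrained maximum of $R$ is attained with at most $N+1+r$ active states.*

*Proof.* Add the inequalities to (1). In Step 2 they account for at most $r$ more tight inequalities. In Step 3, use the constrained maximum in place of $C'$, and the compact set of admissible schedules with at most $N+1+r$ active states. ∎

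### 4.2 The bound is sharp

Consider $N$ parallel two-hop paths. The source input consists of $N$ bits and each relay input is one bit, all uniform and independent. When relay $i$ listens, it receives the $i$th source bit through an erasure channel of capacity $a_i$. When it transmits, the destination receives $X_i$ through a separate erasure channel of capacity $b_i$. Erasures are independent, and inactive links output a constant.

Hypotheses (H1)–(H3) hold. If $p_i$ is the fraction of time that relay $i$ listens, then

$$F_\lambda(A)=\sum_{i\in A}a_ip_i+\sum_{i\notin A}b_i(1-p_i),\qquad R(\lambda)=\sum_{i=1}^N\min\{a_ip_i,\ b_i(1-p_i)\}.\tag{3}$$

Choose $\theta_1,\dots,\theta_N\in(0,1)$ such that $1,\theta_1,\dots,\theta_N$ are linearly independent over $\mathbb Q$. Set $a_i=1-\theta_i$ and $b_i=\theta_i$. By (3), every optimal schedule has $p_i=\theta_i$ for all $i$. Each of $1,p_1,\dots,p_N$ is a sum of entries of $\lambda$, so these entries span a $\mathbb Q$-vector space of dimension at least $N+1$. Hence at least $N+1$ states are active.

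### 4.3 Why all cuts are kept in (1)

The arXiv version of [1] ("Proof Step 3") considers, for each maximal chain of cuts, the linear program that keeps only the $N+1$ cuts of that chain. It shows that $C'$ is the least of the values of these programs. It then takes an optimal basic solution for a minimizing chain as the desired schedule. Such a solution can violate the omitted cuts.

For example, take $N=2$ and $a_i=b_i=1$ in (3), so that $C'=1$. Since $F_\lambda(\emptyset)+F_\lambda(\{1,2\})=2$ for every $\lambda$, both chain programs have value $1$, and both chains are minimizing.

Now let relay 1 always listen and relay 2 always transmit. The cuts $\emptyset,\{1\},\{1,2\}$ have values $1,2,1$, so this one-state schedule is an optimal basic solution for that chain. But $F_\lambda(\{2\})=0$, so $R(\lambda)=0$.

The chain argument therefore needs an additional step to select a suitable solution. Program (1) never discards a cut, so it needs no such step.

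## References

1. M. Cardone, D. Tuninetti and R. Knopp, *On the optimality of simple schedules for networks with multiple half-duplex relays*, arXiv:1412.1993 (2014); IEEE Trans. Inf. Theory 62(7), 2016. Conference version: arXiv:1410.7174. Numbering and comments here refer to arXiv:1412.1993.
2. H. Bagheri, A. S. Motahari and A. K. Khandani, *On the capacity of the half-duplex diamond channel*, arXiv:0911.1426 (2009).
3. S. Brahma, A. Özgür and C. Fragouli, *Simple schedules for half-duplex networks*, Proc. IEEE ISIT, 2012.
4. S. Brahma and C. Fragouli, *Structure of optimal schedules in diamond networks*, Proc. IEEE ISIT, 2014, 641–645.
5. F. Parvaresh and R. Etkin, *Efficient capacity computation and power optimization for relay networks*, arXiv:1111.4244 (2011).
6. Y. H. Ezzeldin, M. Cardone, C. Fragouli and D. Tuninetti, *Efficiently finding simple schedules in Gaussian half-duplex relay line networks*, arXiv:1701.04426 (2017).
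7. S. Jain, M. Cardone and S. Mohajer, *When an energy-efficient scheduling is optimal for half-duplex relay networks?*, arXiv:2105.03064 (2021).
8. L. C. Lau, R. Ravi and M. Singh, *Iterative Methods in Combinatorial Optimization*, Cambridge University Press, 2011.
9. J. Edmonds and R. Giles, *A min-max relation for submodular functions on graphs*, Ann. Discrete Math. 1 (1977), 185–204.
10. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
11. *Remote matching: exact-cardinality approximation and tight UGC hardness*, arXiv:2609.26671 (2026).
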